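\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\title[Complex group algebras and abelian Sylow subgroups]
{Complex group algebras do not detect\\ abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every prime $p$, the character degrees of a finite
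group, counted with multiplicity, do not determine whether its Sylow
$p$-subgroups are abelian. A metabelian group with elementary abelian
Sylow $p$-subgroups can have the same complex group algebra as a group
whose Sylow $p$-subgroups have arbitrarily large nilpotency class. The
second group has $p$-length two, and we prove that $p$-length one is
impossible.
\end{abstract}

\maketitle

\section{Introduction}

Finite simple groups can be recovered from very little of their
character table. Every quasisimple group $G$ is characterized by its
complex group algebra $\CC G$, that is, by its multiset of character
degrees \cite{BNOT15}. N.\,N. Hung and A. Moret\'o \cite{HM23} proved
that simple groups are also characterized by their multisets of
codegrees, and for many families the multiplicities are not needed
\cite{HM25,TV24}. This rigidity already fails for almost simple groups
\cite{BY26}. For arbitrary finite groups, the problem behind these
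results, which goes back to Problem~2 of R. Brauer \cite{Bra63}, is to
decide which structural properties of $G$ can be read from $\CC G$. We
refer to \cite[\S8]{Nav23} and \cite{Vas26} for related problems.

The property studied here is the commutativity of a Sylow subgroup. By
the It\^o--Michler theorem, the degrees tell whether a Sylow
$p$-subgroup is both normal and abelian, and I.\,M. Isaacs \cite{Isa86a}
showed that $\CC G$ tells whether it has a normal complement. Brauer's
Problem~12 asks whether the character table detects abelian Sylow
$p$-subgroups. It does, as shown by A.\,R. Camina and M. Herzog
\cite{CH80} for $p=2$ and by W. Kimmerle and R. Sandling \cite{KS95} in
general. Much less than the table is now known to suffice: the Sylow
$p$-subgroups are abelian if and only if no degree in the principal
$p$-block is divisible by $p$ \cite{KM13,MN21}. It is natural to ask
whether the blocks can be dropped as well.
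\begin{equation}\tag{AS}\label{eq:AS}
\parbox{\dimexpr\linewidth-8em}{\emph{Suppose that $\CC G\cong\CC H$ and
that $H$ has abelian Sylow $p$-subgroups. Does $G$ have abelian Sylow
$p$-subgroups?}}
\end{equation}
To our knowledge, this had not been decided for any prime. Our main
result answers it for all of them.

\begin{mainthm}\label{thm:A}
Let $p$ be a prime and $c$ a positive integer. There exist finite
solvable groups $G$ and $H$ with $\CC G\cong\CC H$ such that
\begin{enumerate}[\rm(i)]
\item $H$ is metabelian and has elementary abelian Sylow $p$-subgroups;
\item $G$ contains $C_{p^c}\wr C_p$ and has $p$-length at most $2$.
\end{enumerate}
\end{mainthm}

The group $C_{p^c}\wr C_p$ has class $c(p-1)+1$ \cite{Lie62}, so the
hypothesis of (\ref{eq:AS}) does not even bound the class of a Sylow
$p$-subgroup of $G$. For $p=2$ there is a counterexample small enough to
be checked in a few lines. In its statement, $\Sy_3=\Gamma\mathrm{L}_1(4)$
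and its subgroup $C_3$ act coordinatewise on $\FF_4^3$.

\begin{mainthm}\label{thm:B}
The groups $G=(\FF_4^3\rtimes\Sy_3)\times C_3$ and
$H=(\FF_4^3\rtimes C_3)\times\Sy_3$, of order $1152$, have isomorphic
complex group algebras. All Sylow subgroups of $H$ are abelian, while
$G$ maps onto $\Sy_4$.
\end{mainthm}

Our last result shows that the $p$-length in Theorem~\ref{thm:A} cannot
be lowered.

\begin{mainthm}\label{thm:C}
The answer to {\rm(\ref{eq:AS})} is positive if $G$ is $p$-solvable of
$p$-length at most $1$.
\end{mainthm}

The groups in Theorem~\ref{thm:A} are extensions by $C_p$ of groups whose
degrees are powers of a single prime. This turns the problem into one
about polynomials in one variable, and for odd $p$ we solve it with three
tools. The first is a cancellation principle
(Proposition~\ref{prop:cancel}), which allows us to replace equality of
polynomials by a weaker equivalence. The second is an equalization
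theorem (Theorem~\ref{thm:equalize}), which gives a simple arithmetic
criterion for this equivalence when the acting group is an elementary
abelian $2$-group. The third is an identity that trades a cyclic
$2$-group for a group of order $2$ (Lemma~\ref{lem:shift}).

\begin{remark}
Earlier negative results concern supersolvability, which is not
determined by $\CC G$ (T. Hawkes \cite{Haw94}), and the derived length,
which is not determined even by the character table (S. Mattarei
\cite{Mat92}). The idea of viewing a numerical invariant as a
multiplicative function and looking for relations among direct products
was used by P. Piwek \cite{Piw24} for element orders. Prescribing
character degrees by means of groups of class two, as we do in
Section~\ref{sec:equalize}, goes back to Isaacs \cite{Isa86b}. The sum of
squares in the proof of Theorem~\ref{thm:C} is of the kind considered in
\cite{Isa86a,CH93}.
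\end{remark}

\begin{remark}
The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} are elementary.
Theorem~\ref{thm:C} depends on the classification of finite simple groups
through \cite{KM13}.
\end{remark}

Section~\ref{sec:poly} introduces the polynomials and proves the
cancellation principle. The prime $2$ is treated in
Section~\ref{sec:two}. The other two tools are developed in
Section~\ref{sec:equalize} and applied to odd primes in
Section~\ref{sec:odd}. Theorem~\ref{thm:C} is proved in
Section~\ref{sec:length}.


\section{Invariant characters and orbit polynomials}\label{sec:poly}

All groups are finite, and our notation for characters is that of
\cite{Isa76}. In this section $p$ and $\ell$ are distinct primes.
Throughout the paper we write
\[
b(m):=1+(m-1)t\in\ZZ[t].
\]

\subsection{Extensions by a group of order $p$}

A \emph{pair} $(X,\sigma)$ consists of a group $X$ whose irreducible
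character degrees are powers of $\ell$ and an automorphism $\sigma$ of
$X$ with $\sigma^p=1$. Let $\lambda(X)$ be the number of linear
characters of $X$, and $\lambda^\sigma(X)$ the number of those fixed by
$\sigma$. Set
\[
F_X:=\frac1{\lambda(X)}\sum_{\chi\in\Irr(X)}\chi(1)^2t^{\log_\ell\chi(1)},
\qquad
F^\sigma_X:=\frac1{\lambda^\sigma(X)}
\sum_{\substack{\chi\in\Irr(X)\\ \chi^\sigma=\chi}}
\chi(1)^2t^{\log_\ell\chi(1)}.
\]
Both polynomials are multiplicative on direct products of pairs, where
$\sigma$ acts diagonally.

\begin{lem}\label{lem:pairs}
Let $(X,\sigma)$ and $(Y,\sigma)$ be pairs with $F_X=F_Y$ and
$F^\sigma_X=F^\sigma_Y$. Then
\[
(X\times Y/Y')\rtimes C_p\quad\text{and}\quad(Y\times X/X')\rtimes C_p,
\]
where a generator of $C_p$ acts as $\sigma$, have isomorphic complex
group algebras.
\end{lem}

\begin{proof}
The number of irreducible characters of degree $\ell^j$ of
$X\times Y/Y'$ is $\lambda(X)\lambda(Y)\ell^{-2j}$ times the coefficient
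of $t^j$ in $F_X$. The number of invariant ones is
$\lambda^\sigma(X)\lambda^\sigma(Y)\ell^{-2j}$ times the coefficient of
$t^j$ in $F_X^\sigma$. Both numbers are therefore the same for
$Y\times X/X'$. In the semidirect products, an invariant character has
$p$ extensions, and each orbit of $p$ non-invariant characters induces to
one irreducible character. So the two multisets of degrees coincide.
\end{proof}

\subsection{Modules for abelian $\ell$-groups}

By a \emph{$T$-module} we mean a finite abelian group $M$ acted on by an
abelian $\ell$-group $T$. We write $M^T$ for the fixed points and $T_x$
for the stabilizer of $x\in M$. The \emph{orbit polynomial} of $M$ is
\[
F_M:=\frac1{|M^T|}\sum_{x\in M}t^{\log_\ell|T:T_x|}.
\]
It does not change if $T$ is replaced by an abelian $\ell$-group mapping
onto $T$. The \emph{external sum} of a $T_1$-module $M_1$ and a
$T_2$-module $M_2$ is the $(T_1\times T_2)$-module $M_1\oplus M_2$. Its
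orbit polynomial is $F_{M_1}F_{M_2}$.

Put $\Gamma(M):=\widehat M\rtimes T$, where $\widehat M$ is the dual
group of $M$. This construction takes external sums to direct products.

\begin{lem}\label{lem:orbits}
Let $M$ be a $T$-module. Suppose that $\sigma$ acts compatibly on $M$ and
$T$, with $\sigma^p=1$.
\begin{enumerate}[\rm(i)]
\item The irreducible characters of $\Gamma(M)$ are labelled by the
couples $(O,\mu)$, where $O$ is a $T$-orbit on $M$ and $\mu$ is a linear
character of the common stabilizer of its points. The degree is $|O|$,
and $F_{\Gamma(M)}=F_M$.
\item The character labelled by $(O,\mu)$ is $\sigma$-invariant if and
only if $\sigma$ fixes a point of $O$ and fixes $\mu$. In a regular
orbit, $\sigma$ fixes either no point or exactly $|\bC_T(\sigma)|$
points.
\item If $\sigma$ centralizes $T$, then
$F^\sigma_{\Gamma(M)}=F_{M^\sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
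Each $x\in M=\Irr(\widehat M)$ has a unique extension to $\widehat MT_x$
that is trivial on $T_x$. The theorems of Gallagher and Clifford give the
labelling, and it is compatible with $\sigma$. The orbit $O$ of $x$
contributes $|T_x||O|^2=|T||O|$ to the sum of the squares of the degrees,
and there are $|T||M^T|$ linear characters. This proves (i).

A $\sigma$-stable orbit has size prime to $p$, so it contains a fixed
point $x$. If $T_x=1$, then $gx$ is fixed exactly when
$g\in\bC_T(\sigma)$. This proves (ii). If $\sigma$ centralizes $T$, the
invariant characters are those with $O\subseteq M^\sigma$, and (iii)
follows as in (i).
\end{proof}

\subsection{A cancellation principle}

\begin{define}
A $T$-module $M$ is \emph{admissible} if its Sylow $p$-subgroup is
elementary abelian and $p\nmid|M^T|$. We write $f\sim g$ if $f/g$ lies in
the subgroup of $\mathbb{Q}(t)^\times$ generated by the quotients
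\begin{equation}\label{eq:gens}
F_{M\oplus B^{p-1}}/F_M.
\end{equation}
Here $T$ is any abelian $\ell$-group, $M$ is an admissible $T$-module
(possibly zero), $B$ is a $T$-module of order prime to $p$, and $B^{p-1}$
is the direct sum of $p-1$ copies of $B$.
\end{define}

Thus $\sim$ is an equivalence relation compatible with products.

\begin{prop}\label{prop:cancel}
Let $U$ be a $T$-module with $U^T=0$, let $\sigma$ act compatibly on $U$
and $T$ with $\sigma^p=1$, and put $X:=\Gamma(U)$. Suppose that there is
an admissible module $L$ such that
\[
F_X^\sigma=F_L\quad\text{and}\quad F_X\sim F_L.
\]
Then there are solvable groups $G$ and $H$ with $\CC G\cong\CC H$ such
that $H$ is metabelian with elementary abelian Sylow $p$-subgroups, and
$G$ contains $X\rtimes C_p$ and has $p$-length at most $2$.
\end{prop}

\begin{proof}
Taking external sums, we see that the quotients (\ref{eq:gens}) are
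closed under multiplication. Hence there are modules
$N_i=M_i\oplus B_i^{p-1}$, $i=1,2$, of the form in (\ref{eq:gens}) such
that
\begin{equation}\label{eq:cancel}
F_X\,F_{M_1}\,F_{N_2}=F_L\,F_{N_1}\,F_{M_2}.
\end{equation}
Let $\sigma$ act on $B_i^{p-1}$ by the companion matrix of
$1+x+\dots+x^{p-1}$. Let it act trivially on $L$, on $M_i$, and on the
$\ell$-groups acting on these modules. A fixed point of $\sigma$ in
$B_i^{p-1}$ is killed by $p$, so $N_i^\sigma=M_i$. Consider the pairs
\[
X_*:=X\times\Gamma(M_1)\times\Gamma(N_2),\qquad
Y:=\Gamma(L)\times\Gamma(N_1)\times\Gamma(M_2).
\]
We have $F_{X_*}=F_Y$ by (\ref{eq:cancel}), and
$F^\sigma_{X_*}=F_LF_{M_1}F_{M_2}=F_Y^\sigma$ by
Lemma~\ref{lem:orbits}(iii). By Lemma~\ref{lem:pairs}, the groups
\[
G:=(X_*\times Y/Y')\rtimes C_p,\qquad H:=(Y\times X_*/X_*')\rtimes C_p
\]
have isomorphic complex group algebras.

The group $X_*\times Y/Y'$ is metabelian and has a normal Sylow
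$p$-subgroup, so $G$ is as required. Write $Y=\widehat M\rtimes T_0$,
where $M$ is the external sum of $L$, $N_1$ and $M_2$. Then
\[
H=(\widehat M\times X_*/X_*')\rtimes(T_0\times C_p)
\]
is metabelian. The order of $X_*/X_*'$ is prime to $p$, and the Sylow
$p$-subgroup of $\widehat M$ is elementary abelian and centralized by
$C_p$. So $H$ has elementary abelian Sylow $p$-subgroups.
\end{proof}


\section{Theorems \ref{thm:A} and \ref{thm:B}: The prime $2$}
\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Among the $63$ nontrivial characters of $\FF_4^3$, each involution of
$\Sy_3$ fixes $7$, and an element of order $3$ fixes none. So $\Sy_3$ has
$7$ orbits of length $3$ and $7$ of length $6$ on them. The degrees of
$\FF_4^3\rtimes\Sy_3$ are therefore $1,2,3,6$, with multiplicities
$2,1,14,7$. The Frobenius group $\FF_4^3\rtimes C_3$ has $3$ linear
characters and $21$ of degree $3$. It follows that both $G$ and $H$ have
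degrees $1,2,3,6$ with multiplicities $6,3,42,21$. Finally, the Sylow
subgroups of $H$ are $C_2^7$ and $C_3^2$, and
$\FF_4\rtimes\Sy_3\cong\Sy_4$.
\end{proof}

\begin{prop}\label{prop:two}
Theorem~\ref{thm:A} holds for $p=2$.
\end{prop}

\begin{proof}
Take $\ell=3$ and let $\omega$ be a primitive cube root of unity. For a
positive even integer $r$, put
\[
S:=64^{2^r},\qquad w:=(S+8)/9.
\]
As $2^r\equiv1\pmod 3$, we have $S\equiv10\pmod{27}$. Hence $w$ is an
integer prime to $3$, and $w=8w_0$ with $w_0$ odd.

Let $\langle\omega\rangle$ act on $U_0:=\ZZ[\omega]/(w)$ by
multiplication, and let $\sigma$ be complex conjugation on both. Every
nonzero orbit is regular. Since $\sigma$ interchanges the basis elements
$\omega$ and $\bar\omega$, it has $w$ fixed points. By
Lemma~\ref{lem:orbits}(ii), the invariant irreducible characters of
$X_0:=\Gamma(U_0)$ are the principal one and $w-1$ of degree $3$. Thus
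\[
F_{X_0}=b(64w_0^2),\qquad F^\sigma_{X_0}=1+9(w-1)t=b(64^{2^r}).
\]

For $1\le i\le r$, let $U_i$ be the sum of two copies of the
$\langle\omega\rangle$-module $\ZZ[\omega]/(8^{2^{i-1}})$. This time let
$\sigma$ interchange the two copies and centralize $\omega$. For
$X_i:=\Gamma(U_i)$, Lemma~\ref{lem:orbits} gives
\[
F_{X_i}=b(64^{2^i}),\qquad F_{X_i}^\sigma=b(64^{2^{i-1}}).
\]

Now let $X:=X_0\times\dots\times X_r$. Then
$F_X^\sigma=\prod_{i=0}^rb(64^{2^i})$ is the orbit polynomial of an
external sum of vector spaces over $\FF_4$, which is admissible. Also
\[
F_X/F_X^\sigma=b(64w_0^2)/b(64)
\]
is the quotient (\ref{eq:gens}) with $M=\FF_4^3$ and
$B=\ZZ[\omega]/(w_0)$. So Proposition~\ref{prop:cancel} applies. The
group $X_r\rtimes C_2$ contains $C_m\wr C_2$ for $m=8^{2^{r-1}}$, and $r$
is as large as we please.
\end{proof}


\section{Equalizing orbit polynomials}\label{sec:equalize}

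In this section and the next, $p$ is odd, $\ell=2$, and
\[
q:=2^{p-1}.
\]
Note that $p$ divides $q-1$.

\subsection{Elementary abelian groups}

Let $T$ be an elementary abelian $2$-group, viewed as a vector space over
$\FF_2$, and let $K$ be a proper subspace. Make $B_K:=\FF_2\oplus T/K$
into a $T$-module by
\[
g\cdot(z,x):=(z,\,x+z\bar g),
\]
where $\bar g$ is the image of $g$ in $T/K$. For $m=q^a$, the
\emph{layer} $(K,m)$ is the module $(B_K^a)^{p-1}$. Its fixed points form
a subgroup of index $m$, and all its other points have stabilizer $K$.

Adding layers to an admissible module does not change the $\sim$-class of
the orbit polynomial. If $V^T=0$ and $W$ is the direct sum of $V$ and the
layers $(K_i,m_i)$ for $i$ in a finite set $I$, then
\begin{equation}\label{eq:layers}
F_W=\sum_{x\in V}\sum_{J\subseteq I}\Big(\prod_{i\in J}(m_i-1)\Big)\,
t^{\codim(T_x\cap K_J)},
\end{equation}
where $K_J:=\bigcap_{i\in J}K_i$ and $K_\emptyset:=T$. In particular,
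$F_W(1)=|V|\prod_im_i$ and $F_W\equiv F_V\pmod{q-1}$.

\begin{lem}\label{lem:digits}
Every nonnegative multiple $\delta$ of $q-1$ is a sum of at most
$q\log_q(\delta+1)$ numbers of the form $q^a-1$ with $a\geq1$.
\end{lem}

\begin{proof}
Repeatedly subtract the largest possible such number. The remainder stays
divisible by $q-1$, so the process ends at $0$. As
$q^{a+1}-1\le(q+1)(q^a-1)$, each value of $a$ is used at most $q$ times.
\end{proof}

\begin{lem}\label{lem:product}
Let $f,g\in\ZZ[t]$ have constant term $1$, and suppose that
$f\equiv g\pmod{q-1}$. Then there are disjoint sets $I_+,I_-$, positive
integers $j_i$ and powers $m_i$ of $q$ such that, in $\ZZ[[t]]$,
\[
f\prod_{i\in I_+}\big(1+(m_i-1)t^{j_i}\big)
=g\prod_{i\in I_-}\big(1+(m_i-1)t^{j_i}\big).
\]
Moreover, the number of indices with $j_i=j$ is $O(j^2)$, and
$\log m_i=O(j_i^2)$. The implied constants depend only on $f$, $g$ and
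$q$.
\end{lem}

\begin{proof}
Suppose that the factors with $j_i<j$ have been chosen so that the
quotient of the two sides is $1+\delta_jt^j+\cdots$. The two sides are
congruent modulo $q-1$, so $q-1$ divides $\delta_j$. Write
$|\delta_j|=\sum(m_i-1)$ by Lemma~\ref{lem:digits}, and give these new
indices $j_i=j$. Put them in $I_-$ if $\delta_j>0$ and in $I_+$
otherwise. The quotient is now $1$ modulo $t^{j+1}$.

For the estimates, it is enough to prove that $|\delta_j|\le(\rho j)^j$,
where $\rho\geq1$ is such that the coefficient of $t^j$ in $\log(f/g)$
has absolute value at most $\rho^j$ for all $j$. Take the coefficient of
$t^j$ in the logarithm of $1+\delta_jt^j+\cdots$. This gives
\[
|\delta_j|\le\rho^j+\sum_{\substack{d\mid j\\ d<j}}\
\sum_{j_i=d}(m_i-1)^{j/d}
\le\rho^j+\sum_{\substack{d\mid j\\ d<j}}|\delta_d|^{j/d}.
\]
So $|\delta_1|\le\rho$. For $j\geq2$, induction gives
$|\delta_j|\le j(\rho j/2)^j\le(\rho j)^j$.
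\end{proof}

The products in Lemma~\ref{lem:product} are infinite in general. In the
next proof we use their factors only in low degrees, and finish with a
second family of layers that do not interact with each other.

\begin{thm}\label{thm:equalize}
Let $V_+$ and $V_-$ be admissible modules of the same odd order for
elementary abelian $2$-groups. Suppose that each of them is inverted by
some element of the acting group, and that
$F_{V_+}\equiv F_{V_-}\pmod{q-1}$. Then $F_{V_+}\sim F_{V_-}$.
\end{thm}

\begin{proof}
We add layers to $V_+$ and $V_-$ until their orbit polynomials are equal.

Let $T_0$ be the direct product of the two acting groups. It acts on both
modules, and one of its elements inverts both. Let $v$ be a large
integer, and set
\[
n:=4v,\qquad N:=7v+1.
\]
Implied constants below do not depend on $v$. Enlarge $T_0$, by a summand
acting trivially, to a space $T_1$ of dimension $v$. Then at least
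$2^v/|T_0|$ elements of $T_1$ invert both modules. We work with
\[
T:=T_1\oplus\langle e\rangle\oplus E,
\]
where $e\neq0$, $\dim E=6v$, and $\langle e\rangle\oplus E$ acts
trivially on $V_\pm$. Thus $\dim T=N$.

\medskip

(i) \emph{Degrees at most $n$.} Apply Lemma~\ref{lem:product} to
$F_{V_+}$ and $F_{V_-}$, and let $I$ be the set of indices with
$j_i\le n$. For $J\subseteq I$, put $s(J):=\sum_{i\in J}j_i$. We claim
that there are linear maps $\alpha_i:E\to\FF_2^{j_i}$ such that
\begin{equation}\label{eq:rank}
\operatorname{rank}\,(\alpha_i)_{i\in J}\geq\min\{s(J),n+1\}
\quad\text{for all }J\subseteq I.
\end{equation}
A set $J$ with $s(J)>2n$ has a subset $J'$ with $n<s(J')\le2n$, so we
need only consider the sets with $s(J)\le2n$. Their number is at most
\[
2^{v}\sum_{J\subseteq I}2^{-s(J)/8}
=2^v\prod_{i\in I}(1+2^{-j_i/8})=O(2^v),
\]
because only $O(j^2)$ indices have $j_i=j$. Choose the $\alpha_i$
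independently and uniformly at random. A family of at most $n+1$ random
linear forms on $E$ is dependent with probability less than
$2^{n+1-6v}=2^{1-2v}$. So (\ref{eq:rank}) fails with probability
$O(2^{-v})$, and the claim follows.

Extend $\alpha_i$ to $T$ so that $\alpha_i(T_1)=0$ and
$\alpha_i(e)\ne0$, and let $K_i$ be its kernel. Let $W_\pm$ be the sum of
$V_\pm$ and the layers $(K_i,m_i)$ with $i\in I\cap I_\pm$. For
$x\in V_\pm$ we have $T_x\supseteq\langle e\rangle\oplus E$, while
$K_J\supseteq T_1$. Therefore
\[
\codim(T_x\cap K_J)=\codim T_x+\codim K_J.
\]
By (\ref{eq:rank}), $\codim K_J$ equals $s(J)$ if $s(J)\le n$, and
exceeds $n$ otherwise. Now (\ref{eq:layers}) gives
\[
F_{W_\pm}\equiv F_{V_\pm}\prod_{i\in I_\pm}\big(1+(m_i-1)t^{j_i}\big)
\pmod{t^{n+1}},
\]
and so $F_{W_+}\equiv F_{W_-}\pmod{t^{n+1}}$. Let $P$ be the larger of
$F_{W_+}(1)$ and $F_{W_-}(1)$. By Lemma~\ref{lem:product},
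$\log P=O(n^5)$.

\medskip

(ii) \emph{Degrees between $n$ and $N$.} Viewing $E$ as a plane over the
field of order $2^{3v}$, we obtain $2^{3v}+1$ subspaces $E_1,E_2,\dots$
of dimension $3v$ that meet pairwise in $0$. For $1\le h\le2^v/|T_0|$,
choose distinct elements $g_h\in T_1$ inverting $V_+$ and $V_-$. For
$n<j<N$ we have $0\le N-j-1<3v$, so we can form a subspace
\[
K_{h,j}:=\langle g_h+e\rangle\oplus E_{h,j},\qquad
E_{h,j}\subseteq E_h,\quad\dim E_{h,j}=N-j-1,
\]
of codimension $j$ in $T$. These subspaces have two properties.
\begin{enumerate}[\rm(a)]
\item If $h\ne h'$, then $K_{h,j}\cap K_{h',j'}=0$. Indeed, an element of
$K_{h,j}$ either lies in $E_h$ or has component $g_h+e$ in
$T_1\oplus\langle e\rangle$.
\item $K_{h,j}$ fixes no nonzero point of $V_\pm$ and lies in no $K_i$
with $i\in I$. Indeed, $g_h+e$ inverts $V_\pm$, and
$\alpha_i(g_h+e)\neq0$.
\end{enumerate}

Let $W$ be one of $W_\pm$, and add to it some layers $(K_{h,j},m)$, using
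each $h$ at most once. By (a), every term of (\ref{eq:layers}) that
involves two of the new layers has degree $N$. So, modulo $t^N$, each new
layer changes the orbit polynomial by $(m-1)\Theta_{h,j}$, whatever other
new layers are present, where
\[
\Theta_{h,j}:=\frac1{|W^T|}\sum_{x\in W}t^{\codim(T_x\cap K_{h,j})}.
\]
The coefficients of $\Theta_{h,j}$ are nonnegative and have sum
$F_W(1)\le P$. By (b), its lowest term is $t^j$, with coefficient $1$.

We treat $j=n+1,\dots,N-1$ in turn. Suppose that the two current
polynomials agree in degrees less than $j$. Their coefficients of $t^j$
differ by a nonnegative multiple $\delta$ of $q-1$. Write
$\delta=\sum(m-1)$ by Lemma~\ref{lem:digits}. For each summand, take an
unused $h$ and add the layer $(K_{h,j},m)$ to the module with the smaller
coefficient. The polynomials now agree in degree $j$ as well.

We must check that enough values of $h$ are available. Let $\Delta$ be
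the largest absolute value of a coefficient of the difference of the two
polynomials in degrees less than $N$. At the start $\Delta\le P$, and
each step multiplies $\Delta$ by at most $P+1$. Hence
$\delta\le(P+1)^N$ at every step, and the number of layers used is
$O(N^2\log(P+1))=O(v^7)$. This is less than $2^v/|T_0|$ for large $v$.

\medskip

(iii) \emph{Degree $N$.} The two polynomials now agree modulo $t^N$. As
$|V_+|=|V_-|$, their values at $t=1$ differ by a factor $q^a$. Add the
layer $(0,q^a)$ to the module with the smaller value. This changes only
the coefficient of $t^N$. The resulting polynomials have degree at most
$N$, agree modulo $t^N$, and agree at $t=1$. So they are equal.
\end{proof}

\subsection{Cyclic groups}

Let $T=\langle g\rangle$ have order $2^n$. For a $T$-module $M$, let
$M_j$ be the set of fixed points of $g^{2^j}$. We call the indices
$|M_j:M_{j-1}|$, for $1\le j\le n$, the \emph{multipliers} of $M$. They
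are multiplicative on direct sums of $T$-modules. They also determine
$F_M$, because the sum of the coefficients of $1,t,\dots,t^j$ in $F_M$ is
$|M_j:M_0|$, the product of the first $j$ multipliers.

\begin{lem}\label{lem:multipliers}
Let $a_1,\dots,a_n$ be integers, all at least $2^n$. Then there is a
$T$-module of $2$-power order with multipliers $2^{a_1},\dots,2^{a_n}$.
\end{lem}

\begin{proof}
For $1\le i\le n$, let $\zeta_i$ be a primitive $2^i$-th root of unity.
Let $g$ act as $\zeta_i$ on
\[
B_i:=\ZZ[\zeta_i]/(1-\zeta_i)^{2^{i-1}+u_i},\qquad
u_i:=a_i-(n-i)2^{i-1}\geq0.
\]
The ideal $(1-\zeta_i)$ is prime of norm $2$, and for $j<i$ its $2^j$-th
power is generated by $1-\zeta_i^{2^j}$. So $g^{2^j}$ has $2^{2^j}$ fixed
points on $B_i$ for $j<i$, and it acts trivially for $j\geq i$. The
$j$-th multiplier of $B_i$ is therefore $2^{2^{j-1}}$, $2^{u_i}$ or $1$,
according as $j<i$, $j=i$ or $j>i$. The module
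$B_1\oplus\dots\oplus B_n$ is as required.
\end{proof}

\begin{lem}\label{lem:shift}
Let $n\geq2$, and let $S>1$ be a power of $p$ with
$S\equiv1\pmod{2^n}$. Then there are an odd positive multiple $y$ of
$q-1$ and an admissible module $L$ such that
\[
F_L=1+(y-1)t+y(S-1)t^n\sim b(yS).
\]
\end{lem}

\begin{proof}
Choose $d\geq2^n$ with $q^d>S$. Then choose $a\geq d+2^n$ such that
$Q:=q^a$ is congruent to $1$ modulo the odd number $(q-1)(q^d-S)$. Put
$y:=(Q-1)/(q^d-S)$. This is an odd multiple of $q-1$, and
\begin{equation}\label{eq:shift}
Q+yS-1=yq^d.
\end{equation}

Let $L:=L_1\oplus\FF_S$, where $L_1$ is an abelian group of order $y$
with elementary abelian Sylow $p$-subgroup. Let $g$ invert $L_1$ and
multiply $\FF_S$ by an element of order $2^n$. Then $L$ is admissible and
has multipliers $y,1,\dots,1,S$, so $F_L$ is as stated.

By Lemma~\ref{lem:multipliers}, there is a $T$-module $B$ of $2$-power
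order such that $L\oplus B^{p-1}$ has multipliers
\[
yq^d,\ Q,\ \dots,\ Q,\ SQ/q^d.
\]
Let $f$ be its orbit polynomial, so that $f\sim F_L$. The coefficients of
$f$ up to degree $j$ have sum $yq^dQ^{j-1}$ for $1\le j<n$, and
$f(1)=ySQ^{n-1}$.

Similarly, the cyclic group of order $2^{n-1}$ has a module $B_0$ of
$2$-power order such that all multipliers of $B_0^{p-1}$ equal $Q$. The
orbit polynomial $f_0$ of $B_0^{p-1}$ satisfies $f_0\sim1$. The
coefficients of $b(yS)f_0$ up to degree $j$ have sum
$Q^j+(yS-1)Q^{j-1}$ for $1\le j<n$, and its value at $t=1$ is
$ySQ^{n-1}$. Both $f$ and $b(yS)f_0$ have degree $n$ and constant term
$1$. By (\ref{eq:shift}), we conclude that $f=b(yS)f_0\sim b(yS)$.
\end{proof}


\section{Theorem \ref{thm:A}: Odd primes}\label{sec:odd}

\begin{prop}\label{prop:odd}
Theorem~\ref{thm:A} holds for every odd prime $p$.
\end{prop}

\begin{proof}
It is enough to prove the statement for arbitrarily large values of $c$.
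We construct a pair to which Proposition~\ref{prop:cancel} applies.

\medskip

(i) \emph{The parameters.} Write $q-1=p^sR$ with $p\nmid R$. Choose
$A>ps$ such that $S:=p^A\equiv1\pmod{2q^2R}$, and put
\[
w:=1+(S-1)/q^2.
\]
Then $w$ is odd and $w\equiv1\pmod R$. Since $q^2w=S+(q-1)(q+1)$ and
$p\nmid q+1$, we have $w=p^sw_0$ with $p\nmid w_0$. Put
\[
k:=(p-1)(q-1),\qquad c:=(A-ps)(q-1).
\]
The number $c$ tends to infinity with $A$. From $c(p-1)=(A-ps)k$ we
obtain
\begin{equation}\label{eq:orders}
w^{pk}p^{cp}=S^kp^cw_0^{pk}.
\end{equation}
Finally, let $y$ and $L$ be given by Lemma~\ref{lem:shift} with $n=p$.

\medskip

(ii) \emph{The pair.} Let $T:=\{\pm1\}^p$ act on
\[
U_0:=(\ZZ/w)^p\oplus\ZZ/y,
\]
coordinatewise on the first summand and by the product of the signs on
the second. Let $\sigma$ permute the $p$ coordinates of $T$ and of
$(\ZZ/w)^p$ cyclically, and let it fix $\ZZ/y$ pointwise. Put
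$X_0:=\Gamma(U_0)$.

Suppose that $x\in(\ZZ/w)^p$ has $j$ nonzero coordinates. The orbit of
$(x,z)$ has length $2^j$ if $z=0$ or $j=p$, and length $2^{j+1}$
otherwise. Hence
\begin{equation}\label{eq:X0}
F_{X_0}=b(w)^p\,b(y)+(y-1)(w-1)^p(t^p-t^{p+1}).
\end{equation}

We count the invariant characters by Lemma~\ref{lem:orbits}(ii).
\begin{itemize}
\item The zero orbit gives the two invariant characters of $T$.
\item The $(y-1)/2$ orbits $\{(0,\pm z)\}$ with $z\ne0$ have as
stabilizer the subgroup of elements with product $1$. As $p$ is odd, this
subgroup has no nontrivial $\sigma$-invariant character. So each orbit
gives one invariant character, of degree $2$.
\item The other $y(w-1)$ fixed points of $\sigma$ lie in regular orbits,
two in each. They give $y(w-1)/2$ invariant characters of degree $2^p$.
\end{itemize}
Since $4^{p-1}(w-1)=S-1$, it follows that
\[
F_{X_0}^\sigma=1+(y-1)t+4^{p-1}y(w-1)t^p=F_L.
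\]

Next let $C_2$ act on $U_1:=(\ZZ/p^c)^p$ by inversion, let $\sigma$
permute the coordinates cyclically, and put $X_1:=\Gamma(U_1)$. Then
$F_{X_1}=b(p^{cp})$ and $F^\sigma_{X_1}=b(p^c)$. Our pair is
\[
X:=X_0^k\times X_1.
\]
We have $X=\Gamma(U)$, where $U$ is the external sum of $k$ copies of
$U_0$ and one of $U_1$. The module $U$ has no nonzero fixed point, and
$X\rtimes C_p$ contains $C_{p^c}\wr C_p$. Also, $F_X^\sigma=F_L^k\,b(p^c)$
is the orbit polynomial of an admissible module, because for odd $m$ the
polynomial $b(m)$ is that of any abelian group of order $m$ inverted by
$C_2$. It remains to prove that $F_X\sim F_X^\sigma$.

\medskip

(iii) \emph{The equivalence.} The number $w_0^{pk}$ is the $(p-1)$-th
power of an odd number prime to $p$, so $b(p^c)\sim b(p^cw_0^{pk})$.
Together with Lemma~\ref{lem:shift}, this gives
\[
F_X^\sigma\sim f:=b(yS)^k\,b(p^cw_0^{pk}).
\]
We apply Theorem~\ref{thm:equalize} to $F_X=F_{X_0}^k\,b(p^{cp})$ and $f$.

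The orbit polynomial of a module of odd order for an elementary abelian
$2$-group depends only on the orders of its simultaneous eigenspaces. So
we may replace $U$ by an admissible module $V_+$ with $F_{V_+}=F_X$. It
is inverted by the element with all signs equal to $-1$, since $p$ is
odd. Likewise $f=F_{V_-}$ for an admissible module $V_-$ of odd order for
$C_2^{k+1}$, inverted by some element. By (\ref{eq:orders}),
\[
|V_+|=y^kw^{pk}p^{cp}=y^kS^kp^cw_0^{pk}=|V_-|.
\]

Lastly we check the congruence modulo $q-1$. Recall that $q-1$ divides
$y$. Modulo $R$ we have $w\equiv1$, and (\ref{eq:X0}) gives
$F_{X_0}\equiv1-t$. Modulo $p$ we have $w\equiv0$, and (\ref{eq:X0})
gives
\[
F_{X_0}\equiv(1-t^p)(1-t)+t^p(1-t)=1-t.
\]
Since $p^s$ divides $k$, raising to the $k$-th power yields
\[
F_{X_0}^k\equiv(1-t)^k\equiv b(yS)^k\pmod{q-1}.
\]
The numbers $p^{cp}$ and $p^cw_0^{pk}$ are both divisible by $p^s$. They
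are congruent modulo $R$ by (\ref{eq:orders}), as
$S\equiv w\equiv1\pmod R$. Hence $F_X\equiv f\pmod{q-1}$.

Theorem~\ref{thm:equalize} now gives $F_X\sim f\sim F^\sigma_X$, and
Proposition~\ref{prop:cancel} completes the proof.
\end{proof}

Propositions~\ref{prop:two} and~\ref{prop:odd} together prove
Theorem~\ref{thm:A}.


\section{Groups of $p$-length one: Theorem \ref{thm:C}}\label{sec:length}

Let $p$ be any prime. For a group $G$, let $u(G)$ be the sum of
$\chi(1)^2$ over the characters $\chi\in\Irr(G)$ of degree prime to $p$.
This number depends only on $\CC G$.

\begin{lem}\label{lem:abelian}
If $H$ has abelian Sylow $p$-subgroups, then $|H|_p$ divides $u(H)$.
\end{lem}

\begin{proof}
By \cite[Thm.~1.1]{KM13}, all irreducible characters in a block with
abelian defect groups have height zero. So the irreducible characters of
$H$ of degree prime to $p$ are exactly those in the blocks of maximal
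defect, and $u(H)$ is the sum of the dimensions of these blocks. A block
is a projective module, so its dimension is divisible by $|H|_p$.
\end{proof}

\begin{lem}\label{lem:length}
Let $G$ be $p$-solvable of $p$-length at most $1$, with Sylow
$p$-subgroup $P$. Then $u(G)_p=|P:P'|$.
\end{lem}

\begin{proof}
Let $K:=\bO_{p'}(G)$, so that $KP$ is normal in $G$ of index prime to
$p$. By \cite[Cor.~11.29]{Isa76}, an irreducible character of $G$ has
degree prime to $p$ if and only if its constituents on $KP$ do. Hence
$u(G)=|G:KP|\,u(KP)$.

The irreducible characters of $KP$ of degree prime to $p$ are the
extensions of the $P$-invariant characters $\theta\in\Irr(K)$. Each such
$\theta$ has exactly $|P:P'|$ extensions, by
\cite[Cor.~6.17 and~8.16]{Isa76}. The other members of $\Irr(K)$ lie in
$P$-orbits of length divisible by $p$. So the sum of $\theta(1)^2$ over
the invariant $\theta$ is congruent to $|K|$ modulo $p$, and is therefore
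prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $|G|=|H|$ and $u(G)=u(H)$. By Lemmas~\ref{lem:abelian}
and~\ref{lem:length}, $|P|$ divides $|P:P'|$. So $P$ is abelian.
\end{proof}

We end with two comments. First, the groups in Theorem~\ref{thm:A} have
the same number of irreducible characters of each $p$-defect. However,
every irreducible character of $H$ has height zero, while the principal
$p$-block of $G$ contains a character of positive height
\cite{KM13,MN21}. So the complex group algebra does not determine whether
characters of positive height exist.

Second, our method has limits. The Sylow $p$-subgroups of our groups $G$
are metabelian, and we do not know whether every $p$-group embeds in a
group $G$ satisfying the hypothesis of (\ref{eq:AS}). Nor do we decide
whether $\CC G$ detects the normality of a Sylow subgroup.


\end{document}
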